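\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\def\H{{\mathcal{H}}}
\def\X{{\mathcal{X}}}
\def\L{{\mathcal{L}}}
\def\NC{{\mathcal{NC}}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Gr{{\rm Gr}}
\def\spn{{\rm span}}
\def\rank{{\rm rank}}
\def\oPi{\mathring{\Pi}}
\def\oX{{\mathring{\X}}}
\newcommand{\defn}[1]{{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Cactus networks and electroid varieties]{Cactus networks and electroid varieties: a short proof of Lam's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam proved that the compactified space of circular planar electrical networks is a linear slice of the totally nonnegative Grassmannian, and that the positroid strata cut it into cells indexed by matchings and ordered by uncrossing. We give a short self-contained proof. The matching of a point of the slice is read from the support of its grove coordinates, and its network is found by moving along straight lines until a Pl\"ucker coordinate vanishes. The proof does not use the classification of electrical networks, the theory of plabic graphs, or affine Bruhat order.
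\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cactus networks and the Grassmannian}
A \defn{cactus network} is a planar network of resistors with $n$ terminals on the boundary of a disk, some of which may be shorted together. Counting its spanning forests according to the terminals they connect gives the \defn{grove coordinates} $L_\sigma$ of Kenyon and Wilson \cite{KW}, one for each non-crossing partition $\sigma$. Building on work of Curtis, Ingerman and Morrow \cite{CIM} and of Colin de Verdi\`ere, Gitler and Vertigan \cite{CGV}, Lam \cite{Lam} used these coordinates to compactify the space of circular planar electrical networks to a space $E_n$.

His main theorem (Theorem \ref{thm:main} below) says that a linear map identifies $E_n$ with the totally nonnegative part of a linear slice $\X \subset \Gr(n-1,2n)$. Under this map the critical networks with medial pairing $\tau$ fill out the intersection with one positroid cell, and closures are described by uncrossing $\tau$. A companion result (Theorem \ref{thm:strata}) says that $\X$ meets no other positroid strata. We prove both theorems in full, starting from the definitions.

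\subsection{Distances and rays}
The proof rests on two observations. For a matching $\tau$ of $2n$ points on a circle, let $D_\tau(p,q)$ count the chords separating two gaps $p,q$ between the points. Regard non-crossing partitions as non-crossing matchings. The first observation (Lemma \ref{lem:leading} and Proposition \ref{prop:type}) is that the matching $\tau$ of any point of $\X$, nonnegative or not, is given by
$$
D_\tau = \max\{D_\sigma \mid L_\sigma \neq 0\}.
$$
This comes from looking at one leading monomial. It gives the stratification with no induction, and shows that distances can only drop in a limit.

The second observation (Proposition \ref{prop:ray}) is that one can remove a boundary edge or spike from a point of $\X_{\geq 0}$ without computing its conductance. Varying the conductance moves the point along a line, whose totally nonnegative part is a ray. At the end of the ray a new Pl\"ucker coordinate vanishes, so the matching changes. Only two matchings occur on the line, so it changes in the required way.

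The table shows what is replaced. Numbers in the middle column refer to \cite{Lam}.
\begin{center}
\small
\begin{tabular}{|p{0.24\textwidth}|p{0.42\textwidth}|p{0.23\textwidth}|}
\hline
Step & Original proof & This paper \\
\hline\hline
Removing an edge & Grassmann necklaces and their duals, Pl\"ucker inequalities, equality of two ratios of minors (3.10, 3.11, 5.22--5.25) & End of a ray \\
\hline
Stratification of $\X$ & Induction using the previous row & Leading monomial \\
\hline
Closure order & Affine Bruhat order and closures of positroid strata (3.9, 4.14--4.18) & Comparing distances \\
\hline
Pl\"ucker relations & The theorem on dimers (3.2) & Sweeping the graph \\
\hline
Reduction to critical networks & Quoted from \cite{CIM,CGV} & Not needed \\
\hline
\end{tabular}
\end{center}

\subsection{Earlier work}
Building networks from boundary edges and spikes goes back to \cite{CIM,CGV}, and Lam's proof also follows this plan. The column operation in Lemma \ref{lem:e} is due to Lam and Postnikov \cite[Section 5.4]{Lam}. Lemma \ref{lem:cup} plays the role of \cite[Proposition 5.21]{Lam}, and Lemma \ref{lem:leading} sharpens the triangularity that Lam uses for injectivity \cite[Proposition 5.19]{Lam}. The operators $e_i$ are those of Temperley and Lieb \cite{TL}, with loop value zero.

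Four auxiliary facts are known, and we include their short proofs. Lemma \ref{lem:triangle} is the usual boundary triangle argument for medial graphs; see \cite{CIM}. Lemma \ref{lem:Oh} is a form of Oh's theorem \cite{Oh}. The consequence we need is due to Postnikov \cite{Pos}, and our parity argument is close to one of da Silva (see \cite[Section 5]{ARW}). Proposition \ref{prop:order} is equivalent to \cite[Corollary 4.18]{Lam}, and its proof adapts the maximal rectangle argument of \cite[Theorem 2.1.5]{BB}. Lemma \ref{lem:Temperley} is the generalized Temperley bijection \cite{KPW}, in the form of \cite[Theorem 5.10]{Lam}.

Chepuri, George and Speyer \cite{CGS} and Bychkov, Gorbounov, Kazakov and Talalaev \cite{BGKT} identified $\X$ with a Lagrangian Grassmannian, taking results of \cite{Lam} as input. Shen, Smith and Speyer \cite{SSS} study the algebraic geometry of its strata. We do not use the symplectic structure.

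\section{Cactus networks}
This section recalls the definitions of \cite{Lam}, phrased in terms of medial graphs.

\subsection{Matchings}
Place \defn{points} $1,\ldots,2n$ clockwise on the boundary of a disk, and call the arc from $j$ to $j+1$ the \defn{gap} $j$. Both are labeled by integers read modulo $2n$, and $(a,b)$, $(a,b]$, and so on denote intervals of integers. Let $P_n$ be the set of perfect matchings of the points. The pairs of a matching are its \defn{chords}.

A non-crossing matching cuts the disk into $n+1$ regions, and so divides the gaps into $n+1$ \defn{parts}. The odd gaps form a non-crossing partition and the even gaps form its dual. By this standard bijection we identify non-crossing partitions with the set $\NC_n \subset P_n$ of non-crossing matchings.

\subsection{Medial graphs}
A \defn{medial graph} $G$ is a graph embedded in the disk, with a vertex of degree one at each point and with interior vertices of degree four, called \defn{crossings}. We require every component to reach the boundary, so all faces are disks. Going straight through the crossings decomposes $G$ into \defn{strands}. We call $G$ \defn{lensless} if no strand is closed, no strand crosses itself, and no two strands cross twice. The ends of the strands then form the \defn{medial pairing} $\tau(G) \in P_n$. Every matching occurs, as one sees by drawing straight chords in general position.

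Color the faces odd and even in checkerboard fashion, in agreement with the gaps. A \defn{cactus network} $\Gamma$ with medial graph $G$ has a vertex for each odd face, and an edge with a positive conductance through each crossing. Its $i$-th boundary vertex is the face containing the gap $2i-1$. It is \defn{circular planar} if these $n$ faces are distinct, and \defn{critical} if $G$ is lensless. Our requirement on $G$ is the usual convention that every component of $\Gamma$ contains a boundary vertex.

\subsection{Groves}
A crossing has two \defn{smoothings}, each of which opens a \defn{passage} between two opposite corners. Give the smoothing that joins the odd corners the conductance as its weight, and give the other weight $1$. A \defn{resolution} of $G$ is a choice of smoothing at every crossing, weighted by the product. Its odd passages form a spanning subgraph of $\Gamma$, and its odd regions are the thickened components of this subgraph. So a resolution has no closed curve exactly when the subgraph is a \defn{grove}, that is, a forest in which each tree contains a boundary vertex. The grove coordinates of $\Gamma$ are therefore the coefficients of
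$$
L(G) = \sum_{\sigma \in \NC_n} L_\sigma\, \sigma \in \R^{\NC_n},
$$
where $L_\sigma$ is the total weight of the resolutions with no closed curve that match the points by $\sigma$. Groves exist, so this vector defines a point $\L(\Gamma) \in \P^{\NC_n}$. We will allow both smoothings to have arbitrary positive weights, since this only rescales $L(G)$.

The space $E_n \subset \P^{\NC_n}$ is the closure of the set of $\L(\Gamma)$ with $\Gamma$ circular planar. For $\tau \in P_n$, let $E_\tau$ be the set of $\L(\Gamma)$ with $\Gamma$ a critical cactus network with medial pairing $\tau$.

\subsection{Boundary triangles}
\begin{lemma}\label{lem:triangle}
Let $G$ be lensless. Then for some $i$, either an edge of $G$ joins the points $i$ and $i+1$, or the edges at these points meet at a crossing and bound a triangular face with the gap $i$.
\end{lemma}
\begin{proof}
Choose a strand $T$ with ends $a<b$ such that $b-a$ is minimal. No strand has both ends in $(a,b)$, and the strands crossing $T$ are those with one end there. If $b=a+1$, we are in the first case.

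Otherwise follow $T$ from $a$ to its first crossing, and then follow the other strand to its end in $(a,b)$. This cuts off a triangle with its base in $[a,b]$, and with a single edge of $G$ as a second side. If the third side has crossings in its interior, take the one nearest the base. The strand entering the triangle there can cross neither the single edge nor, for a second time, the third side. So it ends on the base, and cuts off a smaller triangle of the same kind. Eventually both sides are single edges. A strand starting inside the base would then be trapped, with both ends in $(a,b)$. Hence the base is one gap and the triangle is a face.
\end{proof}

\section{The totally nonnegative Grassmannian}

\subsection{Positroid strata}
Represent $X \in \Gr(k,m)$ by a real $k \times m$ matrix with columns $v_1,\ldots,v_m$ and maximal minors $\Delta_I$. The point lies in $\Gr(k,m)_{\geq 0}$ if the matrix can be chosen with all $\Delta_I \geq 0$. Replacing the columns by $v_2,\ldots,v_m,(-1)^{k-1}v_1$ rotates the labels of the minors and changes no signs. Extend the columns periodically and set
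$$
f_X(a) := \min\{b \geq a \mid v_a \in \spn(v_{a+1},\ldots,v_b)\}.
$$
Let $\nu(p,q)$ be the \defn{nullity} (number minus rank) of the vectors $v_{p+1},\ldots,v_{q-1}$. Adding these vectors one at a time from the right shows that
\begin{equation}\label{eq:nu}
\nu(p,q) = \#\{a > p \mid f_X(a) < q\}.
\end{equation}
So $f_X$ carries the same information as the ranks of the cyclic intervals of columns. The \defn{open positroid variety} $\oPi_f$ is the set of $X$ with $f_X=f$. The \defn{closed positroid variety} $\Pi_f$ is the set where each of these ranks is at most its value on $\oPi_f$. (By \cite[Section 5]{KLS} it is the Zariski closure of $\oPi_f$. This serves only to match our definition of $\Pi_f$ with that of \cite{Lam}.)

\subsection{Cyclic intervals determine the vanishing minors}
The next lemma is all that we need about total positivity.

\begin{lemma}\label{lem:Oh}
Let $X \in \Gr(k,m)_{\geq 0}$. Then $\Delta_I=0$ if and only if $|I \cap A| > \rank\{v_j \mid j \in A\}$ for some cyclic interval $A$. In particular, $f_X$ determines which minors vanish.
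\end{lemma}
\begin{proof}
The condition is clearly sufficient. Suppose $\Delta_I=0$. Take a minimal dependent set $C \subset I$, with relation $\sum_{c \in C} y_cv_c=0$. It cuts the other indices into $|C|$ cyclic intervals, possibly empty, which we call blocks. Let $T$ be any set of columns forming a basis modulo the span of $C$, so that $|T|=k-|C|+1$. If $a<b$ are consecutive in $C$, then substituting for $v_b$ gives
$$
\Delta_{T \cup C - \{a\}} = -(-1)^{|T \cap (a,b)|}\,\frac{y_a}{y_b}\,\Delta_{T \cup C - \{b\}}.
$$
Both minors are positive, so the parity of $|T \cap (a,b)|$ does not depend on $T$. Since $|T|$ is fixed, the same holds for the one remaining block.

Now fix $T$. As $|T| > |I \setminus C|$, some block $B$ has $|T \cap B| > |I \cap B|$. Let $A$ be its complement. Every $v_j$ with $j \in A$ lies in the span of $C \cup (T \cap A)$, for otherwise we could exchange $j$ with an element of $T \cap B$ and change the parity in $B$. Thus $A$ has rank at most $k-|T \cap B| < k-|I \cap B| = |I \cap A|$.
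\end{proof}

\section{The uncrossing partial order}

\subsection{Distances}
For $\tau \in P_n$, the \defn{distance} $D_\tau(p,q)=D_\tau(q,p)$ is the number of chords separating the gap $p$ from the gap $q$. For $p \leq q \leq p+2n$ we have
\begin{equation}\label{eq:D}
D_\tau(p,q) = q-p-2\,\#\{\text{chords with both ends in } (p,q]\}.
\end{equation}
For $p \leq p' \leq q \leq q' \leq p+2n$, checking one chord at a time gives
\begin{multline}\label{eq:four}
D_\tau(p,q)+D_\tau(p',q')-D_\tau(p,q')-D_\tau(p',q) \\ = 2\,\#\{\text{chords from } (p,p'] \text{ to } (q,q']\}.
\end{multline}
In particular, the distances among the gaps $a-1,a,b-1,b$ decide whether $\{a,b\}$ is a chord, and $D_\tau$ determines $\tau$.

Suppose $a<b<c<d<a+2n$, and let $\tau'$ be obtained from $\tau$ by replacing chords $\{a,c\},\{b,d\}$ with $\{a,d\},\{b,c\}$. Then
\begin{equation}\label{eq:uncross}
D_\tau - D_{\tau'} = \begin{cases} 2 & \text{if one gap is in $[a,b)$ and the other is in $[c,d)$,} \\ 0 & \text{otherwise.}\end{cases}
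\end{equation}

\subsection{A criterion for the order}
Write $\tau(G') \lessdot \tau(G)$ when $G$ and $G'$ are lensless and $G'$ arises by smoothing one crossing of $G$. These relations generate the \defn{uncrossing order} on $P_n$.

\begin{proposition}\label{prop:order}
We have $\rho \leq \tau$ if and only if $D_\rho \leq D_\tau$.
\end{proposition}
\begin{proof}
Necessity follows from \eqref{eq:uncross}. Conversely, suppose $\delta := D_\tau-D_\rho$ is nonnegative and not identically zero. By \eqref{eq:D} its values are even, and it vanishes on equal or adjacent gaps.

We claim that if $\delta(p,q)>0$ with $p<q<p+2n$, then $\tau$ has a chord $\{b,d\}$ with $b>p$ and $d>q$ such that $\delta>0$ on $[p,b) \times [q,d)$. Take a maximal rectangle of the form $[p,p') \times [q,q')$ on which $\delta>0$. Then $p' \leq q$ and $q' \leq p+2n$. By maximality $\delta(x,q')=\delta(p',y)=0$ for some $x \in [p,p')$ and $y \in [q,q')$. Hence
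$$
\delta(x,y)+\delta(p',q')-\delta(x,q')-\delta(p',y)>0.
$$
By \eqref{eq:four}, $\tau$ has a chord from $(x,p']$ to $(y,q']$, which proves the claim.

Take such a chord $\{b,d\}$, and apply the mirror image of the claim to the gaps $b-1,d-1$. This gives a chord $\{a,c\}$ of $\tau$, with $a<b$ and $c<d$, such that $\delta>0$ on $[a,b) \times [c,d)$. The rectangle contains no pair of equal or adjacent gaps, so $a<b<c<d<a+2n$. Among such chords $\{a,c\}$, choose one with $a$ largest. Then no chord of $\tau$ runs from $(a,b)$ to $(c,d)$.

In a lensless graph for $\tau$, smooth the crossing of these two strands so as to join $a$ to $d$ and $b$ to $c$. The new strands are simple and disjoint. A third strand crossing one of them twice would separate $a,d$ from $b,c$, and so would run from $(a,b)$ to $(c,d)$. The new graph is therefore lensless, with pairing $\tau' \lessdot \tau$. By \eqref{eq:uncross} we still have $D_\rho \leq D_{\tau'}$, and we finish by induction on the sum of the values of $\delta$.
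\end{proof}

\section{Electroid varieties}
Section \ref{sec:Temperley} defines the map to the Grassmannian and Section \ref{sec:statements} states the theorems. Section \ref{sec:type} attaches a matching to each point of the slice. Sections \ref{sec:operators} and \ref{sec:ray} study the effect of adding a short strand or a crossing. The proofs are completed in Sections \ref{sec:networks} and \ref{sec:proof}.

\subsection{Bipartite graphs and concordance}\label{sec:Temperley}
Take a variable $z_j$ for each gap, and write $z_A := \sum_{j \in A} z_j$. For any $L=\sum L_\sigma \sigma \in \R^{\NC_n}$, define a polynomial $\Phi_L$ and numbers $\Delta_I(L)$ by
$$
\Phi_L := \sum_\sigma L_\sigma \prod_{A \text{ a part of } \sigma} z_A = \sum_{|I|=n-1} \Delta_I(L) \prod_{j \notin I} z_j.
$$
Thus $\Delta_I(L)$ is the sum of $L_\sigma$ over the $\sigma$ \defn{concordant} with $I$, meaning that each part of $\sigma$ has exactly one gap outside $I$.

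Lam's bipartite graph $N(\Gamma)$ has a black vertex in each face of $G$, a white vertex at each crossing, and a boundary vertex in each gap. A crossing is joined to the faces at its four corners. The two edges to odd faces are weighted by the conductance, as in \cite[Example 5.1]{Lam}, and the other two by $1$. A gap is joined to its face with weight $1$. The \defn{boundary measurement} $\Delta_I(N(\Gamma))$ is the total weight of the matchings of $N(\Gamma)$ whose set of unmatched vertices is the set of gaps $I$.

\begin{lemma}\label{lem:Temperley}
We have $\Delta_I(N(\Gamma))=\Delta_I(L(G))$.
\end{lemma}
\begin{proof}
A matching selects a corner at each crossing. Open the passage from this corner to the opposite one, and direct it that way. Call the matched gaps roots. The matching is then the same thing as a resolution of equal weight, with directed passages and a set of roots, such that each face has either one outgoing passage and no root, or one root and no outgoing passage.

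If a region of the resolution is a disk, then its faces and passages form a tree. So it has exactly one root, and each choice of root allows exactly one way to direct the passages. An innermost closed curve would bound a disk region with no gap, so there are no closed curves. Hence all regions are disks, and the roots are an arbitrary choice of one gap from each part.
\end{proof}

\subsection{The main theorems}\label{sec:statements}
Let $\H$ be the projectivized image of the linear map $L \mapsto (\Delta_I(L))$, and let $\iota$ be the induced map of projective spaces. By Lemma \ref{lem:Temperley}, $\iota$ sends $\L(\Gamma)$ to the boundary measurements of $N(\Gamma)$. Put
$$
\X := \Gr(n-1,2n) \cap \H, \qquad \oX_f := \X \cap \oPi_f, \qquad \X_f := \X \cap \Pi_f.
$$
A subscript $\geq 0$ denotes intersection with $\Gr(n-1,2n)_{\geq 0}$. For $\tau \in P_n$, set $f_\tau(a):=b-1$, where $\{a,b\}$ is a chord of $\tau$ and $a<b<a+2n$.

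\begin{theorem}[{\cite[Theorem 5.6]{Lam}}]\label{thm:strata}
The set $\oX_f$ is non-empty if and only if $f=f_\tau$ for some $\tau \in P_n$. Moreover $\X_{f_\tau} = \bigsqcup_{\rho \leq \tau} \oX_{f_\rho}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.8]{Lam}}]\label{thm:main}
The map $\iota$ restricts to a homeomorphism $E_n \to \X_{\geq 0}$, and $E_n$ is the set of $\L(\Gamma)$ for all cactus networks $\Gamma$. For each $\tau \in P_n$ we have $\iota(E_\tau)=(\oX_{f_\tau})_{\geq 0}$, and in the Hausdorff topology
$$
\overline{E_\tau} = \bigsqcup_{\rho \leq \tau} E_\rho, \qquad \overline{(\oX_{f_\tau})_{\geq 0}} = \bigsqcup_{\rho \leq \tau} (\oX_{f_\rho})_{\geq 0}.
$$
\end{theorem}

Call $L \in \R^{\NC_n}$ \defn{decomposable} if $(\Delta_I(L))$ is a scalar multiple of the vector of maximal minors of an $(n-1) \times 2n$ matrix. This is a closed condition, invariant under rotating the labels. It always holds when $n=1$. When $n \geq 2$ we absorb the scalar into the matrix.

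\subsection{The matching of a point of the slice}\label{sec:type}
For $L \neq 0$, define
$$
D_L(p,q) := \max\{D_\sigma(p,q) \mid L_\sigma \neq 0\}.
$$

\begin{lemma}\label{lem:leading}
Let $L \neq 0$ and $p \leq q \leq p+2n$. Then $\Phi_L \neq 0$, and the least degree of a monomial of $\Phi_L$ in the variables $z_{p+1},\ldots,z_{q-1}$ is $\frac12(q-p-D_L(p,q))$.
\end{lemma}
\begin{proof}
Label the points and gaps by $p+1,\ldots,p+2n$. Order monomials so that lower degree in $z_{p+1},\ldots,z_{q-1}$ counts as larger, and break ties lexicographically with $z_{p+2n} > \cdots > z_{p+1}$. This order respects multiplication, and the leading term of $z_A$ is given by the last gap of $A$.

For each chord $\{a<b\}$ of $\sigma \in \NC_n$, the gap $b-1$ is the last of its part. The one remaining part ends with $p+2n$. So the leading monomial of $\Phi_\sigma$ is
$$
z_{p+2n} \prod_{\{a<b\} \in \sigma} z_{b-1}.
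$$
Its degree in $z_{p+1},\ldots,z_{q-1}$ counts the chords inside $(p,q]$, and equals $\frac12(q-p-D_\sigma(p,q))$ by \eqref{eq:D}. A non-crossing matching is determined by its right endpoints, so these monomials are distinct. The largest of them with $L_\sigma \neq 0$ is thus the leading monomial of $\Phi_L$.
\end{proof}

In particular, $\iota:\P^{\NC_n} \to \H$ is a linear isomorphism.

\begin{proposition}\label{prop:type}
Let $L \neq 0$ be decomposable, and let $X \in \X$ be the corresponding point. Then there is a matching $\tau \in P_n$ with $f_X=f_\tau$ and $D_L=D_\tau$.
\end{proposition}
\begin{proof}
The nullity of a set of columns is the least number of them omitted by a basis. So Lemma \ref{lem:leading} says that
\begin{equation}\label{eq:key}
D_L(p,q) = q-p-2\nu(p,q) \qquad (p \leq q \leq p+2n).
\end{equation}
Put $g(a):=f_X(a)+1>a$. Equal gaps have distance $0$ and adjacent gaps have distance $1$, so $\nu(a-1,a-1+2n)=n$ and $\nu(a,a-1+2n)=n-1$. By \eqref{eq:nu}, $g(a)<a+2n$. For $a<b<a+2n$, equations \eqref{eq:nu} and \eqref{eq:key} give
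$$
D_L(a-1,b-1)+D_L(a,b)-D_L(a-1,b)-D_L(a,b-1) = \begin{cases} 2 & \text{if } g(a)=b, \\ 0 & \text{otherwise.} \end{cases}
$$
The left side is symmetric in $a,b$ and depends only on their residues. Hence $g(a)=b$ if and only if $g(b)=a+2n$. Thus $g$ pairs up the points, and $f_X=f_\tau$ for the resulting matching $\tau$. Now $\nu(p,q)$ counts the chords of $\tau$ inside $(p,q]$, by \eqref{eq:nu}. Comparing \eqref{eq:key} with \eqref{eq:D} gives $D_L=D_\tau$.
\end{proof}

We call $\tau$ the \defn{type} of $L$. Let $S_\tau$ be the cone of nonzero decomposable vectors of type $\tau$ with all $\Delta_I(L) \geq 0$. Its rays correspond to the points of $(\oX_{f_\tau})_{\geq 0}$. No assumption is made on the signs of the $L_\sigma$.

\subsection{Two operators}\label{sec:operators}
Let $n \geq 2$. Define $\kappa_i:P_{n-1} \to P_n$ by inserting two new points $i,i+1$ into a gap and joining them. For $\sigma \in \NC_n$, define $e_i\sigma$ by replacing the chords $\{i,c\},\{i+1,d\}$ with $\{i,i+1\},\{c,d\}$, and put $e_i\sigma=0$ if $\{i,i+1\}$ is already a chord. Both operations extend linearly to combinations of non-crossing matchings, and $e_i^2=0$. In the next two proofs we rotate the labels so that $i=2$.

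\begin{lemma}\label{lem:cup}
A vector $L$ is decomposable if and only if $\kappa_iL$ is. For $\tau \in P_{n-1}$ we have $S_{\kappa_i\tau}=\kappa_iS_\tau$.
\end{lemma}
\begin{proof}
Label the old gaps $3,\ldots,2n$, so that the gap $3$ is split into $1,2,3$. Then
$$
\Phi_{\kappa_2L} = z_2\,\Phi_L(z_1+z_3,z_4,\ldots,z_{2n}).
$$
If $L$ has a matrix with columns $u_3,\ldots,u_{2n}$, then expansion along the first row shows that $\kappa_2L$ has the matrix
$$
\begin{pmatrix} 1 & 0 & 1 & 0 & \cdots & 0 \\ 0 & 0 & u_3 & u_4 & \cdots & u_{2n} \end{pmatrix}.
$$
Conversely, suppose $\kappa_2L \neq 0$ has columns $v_j$. Then the numbers $\Delta_J(L)=\Delta_{\{1\} \cup J}(\kappa_2L)$ are proportional to the minors of $v_3,\ldots,v_{2n}$ modulo $v_1$. Also, $\Phi_L$ has nonnegative coefficients if and only if $\Phi_{\kappa_2L}$ does.

In any matching, the new chord adds $1$ to the distances from the gap $2$ to the other gaps, and contributes to no other distance. Taking maxima, $L$ has type $\tau$ if and only if $\kappa_2L$ has type $\kappa_2\tau$. Finally, a vector $M$ of type $\kappa_2\tau$ has $D_M(1,3)=0$. So every $\sigma$ with $M_\sigma \neq 0$ contains $\{2,3\}$, and $M$ is in the image of $\kappa_2$.
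\end{proof}

\begin{lemma}\label{lem:e}
We have $\Delta_I(e_iL)=0$ if $i \in I$, and otherwise
\begin{equation}\label{eq:e}
\Delta_I(e_iL) = \sum_{j \in I \cap \{i-1,i+1\}} \Delta_{I-\{j\} \cup \{i\}}(L).
\end{equation}
If $L$ is decomposable and $t \in \R$, then $L+te_iL$ is decomposable. Its matrix is obtained by adding $tv_i$ to both $v_{i-1}$ and $v_{i+1}$ (with labels rotated so that $1<i<2n$).
\end{lemma}
\begin{proof}
The first statement says that $\Phi_{e_2L} = z_2\,(\partial_{z_1}+\partial_{z_3})\big(\Phi_L|_{z_2=0}\big)$, and we may take $L=\sigma$. If $\{2,3\}$ is a chord of $\sigma$, then $z_2$ divides $\Phi_\sigma$ and both sides vanish. Otherwise the gaps $1,2,3$ lie in distinct parts $A,B,C$, which $e_2$ replaces by $\{2\}$, $B-\{2\}$ and $A \cup C$. The operator on the right likewise replaces the factor $z_Az_Bz_C$ by $z_2\,z_{B-\{2\}}(z_A+z_C)$.

For the second statement, expand the new minors by multilinearity. Terms that use $v_2$ twice vanish, and no signs arise because the columns are adjacent. What remains is $\Delta_I(L)+t\Delta_I(e_2L)$.
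\end{proof}

\subsection{Adding and removing a crossing}\label{sec:ray}
Let $i+1<c<d<i+2n$. Suppose $\tau^+ \in P_n$ has the crossing chords $\{i,c\},\{i+1,d\}$, and let $\tau^-$ have $\{i,d\},\{i+1,c\}$ in their place.

\begin{proposition}\label{prop:ray}
The map $(t,L) \mapsto L+te_iL$ is a bijection $\R_{>0} \times S_{\tau^-} \to S_{\tau^+}$.
\end{proposition}
\begin{proof}
Let $L \in S_{\tau^+} \cup S_{\tau^-}$, and put $L_t := L+te_iL$ for $t \in \R$. The column operation of Lemma \ref{lem:e} preserves the span of $v_{p+1},\ldots,v_{q-1}$ unless $p$ or $q$ is the gap $i$. By \eqref{eq:key} it preserves all distances among the other gaps. By \eqref{eq:four}, the types of $L_t$ and $L$ then have the same chords avoiding $i$ and $i+1$. So every $L_t$ has type $\tau^+$ or $\tau^-$.

Each $\Delta_I(L_t)$ is an affine function of $t$, with nonnegative slope by \eqref{eq:e}. Some slope is positive. Indeed, \eqref{eq:key} gives $\nu(i-1,i+1)=0$ and $\nu(i-1,i-1+2n)=n$, so $v_i \neq 0$ and the columns other than $v_{i-1}$ have full rank. Thus some basis contains $i$ but not $i-1$, and it contributes to \eqref{eq:e}.

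It follows that the $\Delta_I(L_t)$ are all nonnegative exactly on a ray $t \geq t_0$. The same minors vanish for all $t>t_0$, and at least one more vanishes at $t_0$. So the type is constant for $t>t_0$, and by Lemma \ref{lem:Oh} it is different at $t_0$. Distances $D_{L_t}$ can only drop in a limit, because the support can only shrink. By \eqref{eq:uncross}, the type must be $\tau^-$ at $t_0$ and $\tau^+$ for $t>t_0$.

Since $e_i^2=0$, the line $\{L_t\}$ is an orbit of the group $\{1+te_i\}$. We have shown that an orbit meeting $S_{\tau^+} \cup S_{\tau^-}$ meets $S_{\tau^-}$ in one point, and meets $S_{\tau^+}$ in the open ray beyond that point. This is the assertion.
\end{proof}

\begin{example}
Let $n=2$ and $L=\alpha\,\{12,34\}+\beta\,\{14,23\}$ with $\alpha,\beta>0$. Its matrix is $(\beta,\alpha,\beta,\alpha)$ and its type is $\{13,24\}$. For $i=2$, the matrix of $L_t$ is $(\beta+t\alpha,\alpha,\beta+t\alpha,\alpha)$. The ray ends at $t_0=-\beta/\alpha$, where the type becomes $\{12,34\}$.
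\end{example}

\subsection{From medial graphs to strata}\label{sec:networks}
Suppose $G$ is obtained from $G'$ by crossing the ends at $i$ and $i+1$ next to the boundary. One smoothing of the new crossing restores $G'$. The other joins the two ends of $G'$ to each other and creates a chord $\{i,i+1\}$. If their weights are $\alpha$ and $\beta$, then
\begin{equation}\label{eq:skein}
L(G) = \alpha L(G')+\beta\, e_iL(G').
\end{equation}

\begin{proposition}\label{prop:param}
Let $G$ be any lensless medial graph with pairing $\tau$. As the weights vary, the positive multiples of $L(G)$ are exactly the elements of $S_\tau$.
\end{proposition}
\begin{proof}
We use induction on $n$ plus the number of crossings. For $n=1$ the graph is one edge and $S_\tau$ is one ray. For $n \geq 2$, apply Lemma \ref{lem:triangle}. If an edge joins $i$ to $i+1$, delete it to get $G'$. Then $L(G)=\kappa_iL(G')$, and Lemma \ref{lem:cup} applies. Otherwise $G$ is obtained by crossing two adjacent ends of a lensless graph $G'$, with $\tau(G)=\tau^+$ and $\tau(G')=\tau^-$. Now apply \eqref{eq:skein} and Proposition \ref{prop:ray}.
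\end{proof}

\begin{lemma}\label{lem:sweep}
The vector $L(G)$ is decomposable for every medial graph $G$.
\end{lemma}
\begin{proof}
Draw the disk as a lower half-plane, with $G$ in general position and with two edges going up and two going down at each crossing. Sweep a horizontal line upwards, starting just above the lowest point of $G$, and let $L$ be the vector of the part below the line. Since all components reach the boundary, this part always has at least two ends. At the start it has exactly two, and with two ends $L$ is decomposable.

Passing a local minimum of an edge replaces $L$ by some $\kappa_iL$. Passing a crossing changes $L$ as in \eqref{eq:skein}. Passing a local maximum replaces $L$ by a vector $L'$ with
$$
\kappa_iL' = e_iL = \lim_{t \to \infty} t^{-1}(L+te_iL).
$$
By Lemmas \ref{lem:cup} and \ref{lem:e}, each step preserves decomposability.
\end{proof}

\subsection{Proof of Theorems \ref{thm:strata} and \ref{thm:main}}\label{sec:proof}
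By Proposition \ref{prop:type}, $\X$ is the disjoint union of the $\oX_{f_\tau}$, and by Proposition \ref{prop:param} none of them is empty. By \eqref{eq:key}, a point of type $\rho$ lies in $\Pi_{f_\tau}$ exactly when $D_\rho \leq D_\tau$. By Proposition \ref{prop:order} this means $\rho \leq \tau$. This proves Theorem \ref{thm:strata}.

Let $Y:=\iota^{-1}(\X_{\geq 0})$. It is closed in $\P^{\NC_n}$, and $\iota:Y \to \X_{\geq 0}$ is a homeomorphism by Lemma \ref{lem:leading}. Proposition \ref{prop:param} gives $\iota(E_\tau)=(\oX_{f_\tau})_{\geq 0}$, so $Y=\bigsqcup_\tau E_\tau$.

Next we find the closures. A point of $\overline{E_\tau}$ lies in some $E_\rho$. Distances can only drop in a limit, so $D_\rho \leq D_\tau$ and hence $\rho \leq \tau$. Conversely, let $\rho \lessdot \tau$, witnessed by a smoothing $G'$ of one crossing of $G$. By Proposition \ref{prop:param}, every point of $E_\rho$ comes from weights on $G'$. Give that smoothing weight $1$, and let the weight of the other tend to $0$. This exhibits the point as a limit of points of $E_\tau$. By transitivity, $\overline{E_\tau}=\bigsqcup_{\rho \leq \tau}E_\rho$, and applying $\iota$ gives the second closure formula.

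It remains to show that $Y=E_n$. By Lemma \ref{lem:sweep} and the nonnegativity of grove coordinates, $\L(\Gamma) \in Y$ for every cactus network $\Gamma$. Since $Y$ is closed, $E_n \subset Y$. Now let $\tau$ be the matching with chords $\{i,i+n\}$. Then $D_\tau(p,q)=q-p$ for $0 \leq q-p \leq n$, the largest possible value, so $Y=\overline{E_\tau}$. In a lensless graph with pairing $\tau$, any two gaps are separated by a strand and so lie in different faces. Thus all points of $E_\tau$ come from circular planar networks, and $Y \subset E_n$. This proves Theorem \ref{thm:main}. \qed

\begin{remark}
Two results of \cite{CIM,CGV} that are inputs in \cite{Lam} come out as consequences, in terms of grove coordinates. Every network has the same point $\L(\Gamma)$ as a critical one, because $Y=\bigsqcup E_\tau$. The conductances of a critical graph are determined by $\L(\Gamma)$, because Proposition \ref{prop:ray} recovers the ratio $\beta/\alpha$ at each step of the proof of Proposition \ref{prop:param}.
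\end{remark}

\end{document}
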